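\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Schr\"odinger maximal lower bounds via digits]
{Lower bounds for the Schr\"odinger maximal function via digit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Du, Kim, Wang
and Zhang for the Schr\"odinger maximal function, including the case due to
Bourgain. The time at which the solution is large is written down digit by
digit.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider the free Schr\"odinger evolution
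\[
e^{it\Delta}f(x)=(2\pi)^{-n/2}\int_{\R^n}
e^{i(x\cdot\xi+t|\xi|^2)}\widehat f(\xi)\,d\xi ,
\]
where the Fourier transform is normalized to be unitary. Write
$\bar\gamma_{n,p}$ for the infimum of the exponents $\gamma$ for which
\begin{equation}\label{eq:max}
\Big\|\sup_{0<t\le R}|e^{it\Delta}f|\Big\|_{L^p(B^n(0,R))}
\le C_{n,p,\gamma}\,R^{\gamma}\|f\|_{L^2}
\end{equation}
whenever $R>1$ and $\widehat f$ is supported in $B^n(0,1)$. Allowing an
extra factor $C_\varepsilon R^\varepsilon$ for every $\varepsilon>0$ does
not change the infimum. Below, the constants implicit in $\gtrsim$ and
$\sim$ depend only on $n$.

The estimate \eqref{eq:max} arises from Carleson's question \cite{C} on
almost everywhere convergence to the initial data. The formula
\begin{equation}\label{eq:known}
\bar\gamma_{n,p}=\max\Big\{n\Big(\frac1p-\frac{n}{2(n+1)}\Big),\,0\Big\}
\end{equation}
holds for all $p\ge1$ if $n\le2$, and for $1\le p\le2$ in every dimension.
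The lower bounds are due to Dahlberg--Kenig \cite{DK} and Bourgain
\cite{B}, and the upper bounds to Kenig--Ponce--Vega \cite{KPV},
Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. Du, Kim, Wang and Zhang
showed that \eqref{eq:known} does not extend to all $p$ when $n\ge3$. We
give a new proof of their result \cite[Theorem 1.1]{DKWZ}, which they state
for $n\ge3$ and $p\ge2$.

\begin{theorem}\label{thm}
If $1\le m\le n$ are integers and $1\le p\le\infty$, then
\[
\bar\gamma_{n,p}\ge\frac{n+m}{2}\Big(\frac1p-\frac12\Big)+\frac{m}{2(m+1)}.
\]
\end{theorem}

The argument in \cite{DKWZ} quotes Bourgain's example in $\R^m$, and that
is where the difficulty lies. At any one time the solution is large only on
a sparse set, and one must show that these sets fill a fixed proportion of
the ball as time varies. Bourgain's proof uses Gauss sums and rational
approximation; see Pierce \cite{P} for a full account. Luc\`a and Rogers
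\cite{LR2} avoid Gauss sums by letting a periodic solution drift in a
suitable direction. That direction comes from a quantitative ergodic lemma,
proved in \cite{LR1} by Fourier series and averaging over the sphere.
Harris \cite{H} replaces the ergodic lemma by a Marstrand-type projection
theorem and an energy estimate for a fractal measure.

Here this step is replaced by a formula. We let $m-1$ waves with peaks
spaced $N$ apart drift at the speeds $N^{-2},N^{-3},\dots,N^{-m}$. Like the
hands of a clock, their positions modulo $N$ display different base-$N$
digits of the time, so they can be prescribed independently. Nothing else
is needed beyond Plancherel's theorem and the bound $\cos\theta\ge\frac12$
for $|\theta|\le\frac\pi3$.

The shape of the example is not new. The wave packet goes back to
\cite{DK}, and the thickened lattice of frequencies, with its phase
computation, to Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}.
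Their modulated product is the example of Luc\`a and Rogers \cite{LR2},
which is the closest earlier work; they also observe that a single slow
speed suffices when $n=2$. Adding wave packets in the last $n-m$ variables
is the idea of \cite{DKWZ}. Our contribution is the explicit velocity
\eqref{eq:v} and the explicit time \eqref{eq:t}, which work in every
dimension.

Comparing the cases $m=n-1$ and $m=n$ of Theorem \ref{thm}, and checking
when each lower bound is positive, recovers two consequences noted in
\cite{DKWZ}.

\begin{corollary}
Let $n\ge3$. Then $\bar\gamma_{n,p}>n\big(\frac1p-\frac n{2(n+1)}\big)$ for
$p>2+\frac4{(n-1)(n+2)}$. Moreover, $\bar\gamma_{n,p}>0$ if
$1\le p<2+\frac4{n-1+m+n/m}$ for some integer $1\le m\le n$.
\end{corollary}

\begin{remark}
The example exists at every large scale $R$, with no loss of
$R^\varepsilon$ or $\log R$. For $m=n$, replacing $f$ by $f(R\,\cdot)$ in
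Proposition \ref{prop} gives Bourgain's theorem that
$f\mapsto\sup_{0<t<1}|e^{it\Delta}f|$ is unbounded from $H^s(\R^n)$ to
$L^1(B^n(0,1))$ when $s<\frac n{2(n+1)}$.
\end{remark}

Upper bounds for $p>2$ and $n\ge3$ are not considered here; see
\cite{CMW,DL}.

\section{An explicit example for Theorem \ref{thm}}

We prove a pointwise bound on a box and then integrate it.

\begin{proposition}\label{prop}
Let $1\le m\le n$, and let $R$ be sufficiently large in terms of $n$. There
are a nonzero $f\in L^2(\R^n)$, with $\widehat f$ supported in
$\{\frac13\le|\xi|\le\frac23\}$, and a box $E\subset B^n(0,R)$ with
$|E|\sim R^{\frac{n+m}2}$, such that
\[
\sup_{0<t\le R}|e^{it\Delta}f|\gtrsim
R^{\frac m{2(m+1)}-\frac{n+m}4}\,\|f\|_{L^2}
\quad\text{everywhere on }E.
\]
\end{proposition}

\begin{proof}
Let $N$ be the largest integer with $2\pi\sqrt n\,N^{2(m+1)}\le R$, and put
$S=N^{m+1}$. Then $N\ge2$ and $S^2\sim R$, so the box
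\[
E=2\pi Q,\qquad Q=[0,S^2)^m\times[0,S)^{n-m},
\]
lies in $B^n(0,R)$ and has the required measure.

\smallskip
\noindent\emph{The function.} Let $c=\frac1{20n}$, and set
\begin{gather}
A=\Big\{\frac\ell N+\delta:\ \ell\in\Z,\ 0\le\ell\le cN,\
0\le\delta\le\frac c{S^2}\Big\},\notag\\
\Omega=A^{m-1}\times[0,c/S]^{n-m+1},\notag\\
v=(\underbrace{N^{-2},N^{-3},\dots,N^{-m}}_{m-1},\,1,\,
\underbrace{0,\dots,0}_{n-m}).\label{eq:v}
\end{gather}
Let $\widehat f$ be the indicator function of $\Omega-v/2$. Its support is
as claimed, since $1\le|v|\le\frac{11}{10}$ and
$|\eta|\le2c\sqrt n\le\frac1{10}$ for $\eta\in\Omega$. The set $A$ consists
of at least $cN$ disjoint intervals of length $c/S^2$, so
\begin{equation}\label{eq:norm}
\|f\|_{L^2}^2=|\Omega|\gtrsim(NS^{-2})^{m-1}S^{-(n-m+1)}
=N^{2m}S^{-(n+m)}\sim R^{\frac m{m+1}-\frac{n+m}2}.
\end{equation}
Substituting $\xi=\eta-v/2$ and writing $y=x-tv$, we have
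\begin{equation}\label{eq:sol}
\big|e^{2\pi it\Delta}f(2\pi x)\big|
=(2\pi)^{-n/2}\Big|\int_\Omega
e^{2\pi i(y\cdot\eta+t|\eta|^2)}\,d\eta\Big|.
\end{equation}

\smallskip
\noindent\emph{The time.} Fix $x\in Q$. For $1\le j<m$, let
$a_j\in\{0,\dots,N-1\}$ be the residue of $\lfloor x_j\rfloor$ modulo $N$.
Take
\begin{equation}\label{eq:t}
t=a_1N^2+a_2N^3+\dots+a_{m-1}N^m+\lfloor x_m/S\rfloor\,N^{m+1}.
\end{equation}
Reading this as an expansion in base $N$, we see that
\[
\lfloor t/S\rfloor=\lfloor x_m/S\rfloor
\qquad\text{and}\qquad
\lfloor t/N^{j+1}\rfloor\equiv a_j\equiv\lfloor x_j\rfloor \pmod N
\quad\text{for }j<m.
\]
The first relation gives $0\le t<S^2$ and $|x_m-t|<S$. The second shows
that $y_j=x_j-t/N^{j+1}$ is within $1$ of a multiple of $N$ for $j<m$.
Recalling that $x\in Q$, we obtain
\begin{equation}\label{eq:y}
\begin{alignedat}{2}
&t\in N^2\Z\ \text{ and }\ 0\le t<S^2,&&\\
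&\dist(y_j,N\Z)<1\ \text{ and }\ |y_j|<S^2&\qquad&\text{for }j<m,\\
&|y_j|<S&&\text{for }j\ge m.
\end{alignedat}
\end{equation}

\smallskip
\noindent\emph{The phase.} Let $\eta\in\Omega$. We use \eqref{eq:y} to check
that each $y_j\eta_j+t\eta_j^2$ is within $3c$ of an integer. For $j\ge m$
we have $0\le\eta_j\le c/S$, so its absolute value is at most $c+c^2$. For
$j<m$, write $\eta_j=\ell/N+\delta$ as in the definition of $A$. Then
\[
y_j\eta_j+t\eta_j^2
=\frac{t\ell^2}{N^2}+\frac{y_j\ell}{N}
+\delta\Big(y_j+t\Big(\frac{2\ell}N+\delta\Big)\Big).
\]
The first term is an integer, the second is within $\ell/N\le c$ of an
integer, and the third has absolute value at most $c(1+3c)\le2c$.

Summing over $j$, we find that $y\cdot\eta+t|\eta|^2$ is within
$3nc<\frac16$ of an integer. The integrand in \eqref{eq:sol} therefore has
real part at least $\frac12$, and \eqref{eq:norm} gives
\[
\big|e^{2\pi it\Delta}f(2\pi x)\big|\gtrsim|\Omega|
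=|\Omega|^{1/2}\|f\|_{L^2}
\gtrsim R^{\frac m{2(m+1)}-\frac{n+m}4}\,\|f\|_{L^2}.
\]
Finally, $0\le2\pi t\le R$. The solution is continuous in time because
$\widehat f\in L^1$, so its suprema over $[0,R]$ and $(0,R]$ agree.
\end{proof}

To deduce Theorem \ref{thm}, take $f$ and $E$ from Proposition \ref{prop}.
Then
\begin{align*}
\Big\|\sup_{0<t\le R}|e^{it\Delta}f|\Big\|_{L^p(B^n(0,R))}
&\gtrsim|E|^{1/p}\,R^{\frac m{2(m+1)}-\frac{n+m}4}\,\|f\|_{L^2}\\
&\sim R^{\frac{n+m}2(\frac1p-\frac12)+\frac m{2(m+1)}}\,\|f\|_{L^2}.
\end{align*}
Letting $R\to\infty$ shows that \eqref{eq:max} fails for every $\gamma$
smaller than the last exponent. \qed

\end{document}
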